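\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Speed of propagation for gSQG]{The sharp speed limit and the threshold for finite propagation in the generalized surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the generalized surface quasi-geostrophic equation transports its scalar at a finite speed. For the SQG equation, whose velocity is unbounded for bounded data, we prove that every vanishing viscosity solution with a bounded, compactly supported datum stays compactly supported. Its support spreads with asymptotic speed at most $\frac{2\log2}{\pi}\|\theta_0\|_\infty$, and this constant is optimal. No sign, symmetry or smoothness is assumed. For the whole family $0<s<1$, $L^p$ data and limits of smooth regularizations, we show that finite propagation holds if and only if $2s-1\ge2/p$. In particular, for $s<1/2$ a H\"older continuous datum that is smooth away from one point can send mass arbitrarily far in an arbitrarily short time.
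\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{1-1}
\begin{cases}
\partial_t\theta+\mathbf u\cdot\nabla\theta=0&\text{in }\R^2\times(0,\infty),\\
\mathbf u=\nabla^\perp(-\Delta)^{-s}\theta=\nabla^\perp G_s*\theta,\qquad G_s(z)=c_s|z|^{2s-2},
\end{cases}
\end{equation}
with $0<s<1$ and $\nabla^\perp=(\partial_2,-\partial_1)$. The value $s=1/2$ gives the SQG equation \cite{CMT}, and the endpoint $s=1$ is the Euler equation.

For the Euler equation, a bounded and compactly supported vorticity has a bounded velocity, so its support grows at most linearly. This fact underlies the confinement theory of Marchioro \cite{Mo}, Iftimie, Sideris and Gamblin \cite{ISG}, and Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN}. For the SQG equation, the conserved norms control the velocity only in $BMO$ and in $L^p$ with $p<\infty$. For $s<1/2$ they do not even make it a function. Global weak solutions nevertheless exist, by the work of Resnick \cite{Res}, Marchand \cite{Mar} and Chae et al.\ \cite{CCCGW}, and those obtained by vanishing viscosity conserve energy \cite{DLP,DY}. These works give no bound on the support.

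Travelling waves show what is at stake. They were constructed for SQG by Gravejat and Smets \cite{GS}. For every $0<s<1$, Cao, Qin, Zhan and Zou \cite{CQZZ} found a circular pair $\omega_L(x-Wt\mathbf e_1)$. They proved its orbital stability under perturbations that are odd in $x_2$ and nonnegative in $\Pi=\{x_2>0\}$. The rescaled pair $A\omega_L(\cdot/r)$ has
\begin{equation}\label{1-2}
\text{speed }Ar^{2s-1}W\qquad\text{and}\qquad L^p\text{ norm }Ar^{2/p}\|\omega_L\|_p .
\end{equation}
Thus a remainder that is negligible for orbital stability may travel much faster than the pair itself. By contrast, a velocity bound is essential in the proof by Abe, Choi, Jeong and Qin \cite{ACJQ} that the Lamb dipole of the Euler equation is stable without the sign condition.

This raises two questions. When is the speed of an arbitrary solution of \eqref{1-1} controlled by its conserved norms? What is the largest possible speed for SQG? We answer both for the weak solutions produced by regularization. For $\nu,\delta\ge0$, consider
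\begin{equation}\label{1-3}
\partial_t\theta+\mathbf u_\delta[\theta]\cdot\nabla\theta=\nu\Delta\theta,\qquad
\mathbf u_\delta[\theta]=\nabla^\perp G_{s,\delta}*\theta,\qquad G_{s,\delta}(z)=c_s(|z|^2+\delta^2)^{s-1}.
\end{equation}

\begin{definition}\label{def1}
Let $\theta_0\in L^2(\R^2)$ have compact support. Let $\theta_n$ solve \eqref{1-3} with $(\nu_n,\delta_n)\to(0,0)$ and belong to $C^1([0,\infty);W^{k,1})$ for every $k$. Assume that the data $\theta_{0,n}\in C_c^\infty(\R^2)$ satisfy
\[
\theta_{0,n}\to\theta_0\ \text{ in }L^1,\qquad \|(\theta_{0,n})_\pm\|_p\le\|(\theta_0)_\pm\|_p\quad\text{for }1\le p\le\infty .
\]
If $\theta_n(t)\rightharpoonup\theta(t)$ weakly in $L^2$, locally uniformly in $t$, we call $\theta$ a \emph{limit solution} with datum $\theta_0$.
\end{definition}

Mollified data are admissible, and the $\theta_n$ exist whenever $\delta_n>0$. For $s\ge1/2$ they also exist when $\delta_n=0<\nu_n$, which is the usual vanishing viscosity limit. By the standard compactness argument \cite{Res,Mar,CCCGW}, every such sequence has a convergent subsequence. The limit satisfies, for $\varphi\in C_c^\infty(\R^2)$,
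\begin{equation}\label{1-4}
\frac{d}{dt}\int\theta\varphi\,dx=\frac12\iint\nabla^\perp G_s(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\theta(x)\theta(y)\,dxdy .
\end{equation}

Our first result is a speed limit for SQG. For $M_+,M_->0$, put
\begin{equation}\label{1-5}
c(M_+,M_-)=\frac1\pi\Big(M_+\log\frac{M_++M_-}{M_+}+M_-\log\frac{M_++M_-}{M_-}\Big),\qquad c_*=c(1,1)=\frac{2\log 2}{\pi}.
\end{equation}

\begin{theorem}\label{Sl}
Let $s=1/2$. Let $\theta_0$ have compact support and satisfy $-M_-\le\theta_0\le M_+$. Then every limit solution satisfies
\begin{equation}\label{1-6}
\supp\theta(t)\subset\conv(\supp\theta_0)+\overline{B_{R(t)}},\qquad R(t)=c(M_+,M_-)\,t+C\big(t^{1/3}+t^{1/2}\big),
\end{equation}
for all $t>0$, where $C$ depends only on $M_\pm$ and $\|\theta_0\|_1$. In particular, the asymptotic speed of the support is at most $c_*\|\theta_0\|_\infty$.
\end{theorem}

The speed $c(M_+,M_-)$ tends to zero with $M_-$. Hence linear spreading requires both signs. The constant $c_*$ cannot be lowered, even for smooth data.

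\begin{theorem}\label{Op}
Let $s=1/2$ and $\eta>0$. There is a $\theta_0\in C_c^\infty(\R^2)$ with $\|\theta_0\|_\infty=1$ such that every limit solution obtained with $\theta_{0,n}=\theta_0$ satisfies
\[
\max\{x_1\mid x\in\supp\theta(t)\}\ge(c_*-\eta)\,t,\qquad\forall\,t\ge0 .
\]
\end{theorem}

The next two theorems cover the remaining values of $s$ and the $L^p$ classes. Together with Theorem \ref{Sl}, they show that the scaling \eqref{1-2} is the only obstruction: \emph{for $0<s<1$ and $2\le p\le\infty$, all limit solutions with compactly supported $L^p$ data propagate at a finite speed if and only if $2s-1\ge2/p$.} The velocity need not be bounded on the critical line $2s-1=2/p$.

\begin{theorem}\label{Cr}
Let $1/2<s<1$ and $p_*=2/(2s-1)$. If $\theta_0\in L^{p_*}(\R^2)$ has compact support, then every limit solution satisfies \eqref{1-6} with $c(M_+,M_-)$ replaced by $C_s\|\theta_0\|_{p_*}$. Here $C_s$ depends only on $s$, and $C$ depends only on $s$, $\|\theta_0\|_1$ and $\|\theta_0\|_{p_*}$.
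\end{theorem}

\begin{theorem}\label{In}
Let $0<s<1$ and $2\le p\le\infty$ satisfy $2s-1<2/p$. Let $\theta_*\in C_c^\infty(\R^2)$ be odd in $x_2$ and nonnegative in $\Pi$. Arbitrarily close to $\theta_*$ in $L^p$ there is a compactly supported datum $\theta_0$ which is odd in $x_2$, nonnegative in $\Pi$ and smooth away from one point, and which has a limit solution $\theta$ with the following properties:

\noindent(i) the set $\bigcup_{0\le t\le\tau}\supp\theta(t)$ is unbounded for every $\tau>0$;

\noindent(ii) at every time $t>0$, either $\supp\theta(t)$ is unbounded or $\|\theta(t)\|_1<\|\theta_0\|_1$.

\noindent If $s<1/2$ and $0<\alpha<1-2s$, then $\theta_0$ can also be taken arbitrarily close to $\theta_*$ in $C^\alpha(\R^2)$.
\end{theorem}

The stability theorem of \cite{CQZZ} works with $p=\infty$ for $s\le1/2$ and with $p=2$ for $s>1/2$. In these classes, propagation is therefore finite exactly when $s=1/2$.

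The closest earlier result is due to Bai, Xue and Xue \cite{BXX}. They showed that $c_*$ is the supremum of the ratio of SQG energy to impulse for half-plane densities with values in $[0,1]$. They also showed that the speed of their travelling Sadovskii patches tends to $c_*$ as $s\downarrow1/2$. Theorems \ref{Sl} and \ref{Op} identify this number as the speed limit of the full dynamics. The proof of Theorem \ref{Op} uses their energy bound, which we reprove.

Let us describe the method. We never estimate the velocity itself. Instead we estimate the flux that a portion of the scalar induces on itself. For SQG this flux is at most $c(M_+,M_-)$ times a suitable mass. That inequality is a form of the Stein--Weiss identity \cite{SW}, and we prove it with a harmonic majorant, in the manner of Davis \cite{Dav}, and the method of rotations \cite{IM}. A layer-cake decomposition localizes it with no loss in the constant. The error is controlled by a negative moment of the distance to a moving line, and this moment decreases in time.

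Theorem \ref{In} comes from gluing ever smaller and faster dipoles. Gluing of scales is a familiar device in ill-posedness theory; see, e.g., \cite{CMO}. Here each dipole must be followed for a very large number of its own turnover times, with no control of its regularity. For this we adapt two ideas from the Euler equation in a half-plane: the forward drift of \cite{ISG} and the one-sided confinement of \cite{ILN}.

\begin{remark}\label{rem1}
The results have the following limits. They concern limit solutions, and not all distributional solutions. Optimality in Theorem \ref{Sl} is proved only for $M_+=M_-$. The solution in Theorem \ref{In} is obtained with $\nu_n=0<\delta_n$, and we do not prove the same statement for $\delta_n=0<\nu_n$. Finally, we do not remove the sign condition or the smallness of the impulse from the stability and uniqueness theorems of \cite{CQZZ}.
\end{remark}

Section 2 contains the basic estimates and a general lemma on moving fronts. Theorems \ref{Sl} and \ref{Cr} are proved in section 3, Theorem \ref{Op} in section 4, and Theorem \ref{In} in section 5.

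Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, $B_R$ is the disk of radius $R$ about the origin, and $\bar y=(y_1,-y_2)$. The Fourier transform is unitary. The letters $c$ and $C$ stand for positive constants whose value may vary. None of them depends on $\delta$.

\section{Control of fronts}

We begin with two elementary bounds. First,
\begin{equation}\label{2-1}
0<G_{s,\delta}(z)\le C|z|^{2s-2},\qquad|\nabla G_{s,\delta}(z)|\le C|z|^{2s-3}.
\end{equation}
Second, fix $1/s<q\le\infty$ and put $\beta=(s-1/q)/(1-1/q)\in(0,1)$. Splitting the integral at $|x-y|=r$ and optimizing in $r$, we get
\begin{equation}\label{2-2}
\int|x-y|^{2s-2}|\rho(y)|\,dy\le C\inf_{r>0}\big(r^{2s-2/q}\|\rho\|_q+r^{2s-2}\|\rho\|_1\big)\le C\|\rho\|_q^{1-\beta}\|\rho\|_1^\beta .
\end{equation}

Let $N=\max\{3,1/\beta\}$. Given a unit vector $\mathbf e$, a number $a\in\R$ and $\varepsilon>0$, we introduce the weights
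\[
d(x)=\big(\varepsilon^2+(x\cdot\mathbf e-a)^2\big)^{1/2},\qquad h=d^{-N-1},\qquad H(x)=\int_{-\infty}^{x\cdot\mathbf e-a}\frac{d\tau}{(\varepsilon^2+\tau^2)^{(N+1)/2}} .
\]
The function $H$ is bounded, $\nabla H=h\mathbf e$ and $|\Delta H|\le(N+1)h/\varepsilon$. Moreover,
\begin{equation}\label{2-3}
H\ge c\,d^{-N}\ \text{ in }\R^2,\qquad H\ge c\,\varepsilon^{-N}\ \text{ if }x\cdot\mathbf e\ge a,\qquad H\le\frac{L^{-N}}{N}\ \text{ if }x\cdot\mathbf e\le a-L,
\end{equation}
for every $L>0$, where $c$ depends only on $N$. For $\rho\ge0$, we set
\[
\mathcal R(\rho)=\iint\big(h(x)-h(y)\big)_+|x-y|^{2s-3}\rho(x)\rho(y)\,dxdy .
\]

\begin{lemma}\label{lm1}
Suppose that $\rho\ge0$, $\|\rho\|_1\le m$, $\|\rho\|_q\le M$ and $\int\rho H\,dx\le mL^{-N}$. Then
\[
\mathcal R(\rho)\le C\big(L^{-1}+L^{2s-3}\big)\int\rho h\,dx,
\]
where $C$ depends only on $s$, $q$, $m$ and $M$.
\end{lemma}

\begin{proof}
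Put $Q_j=\int\rho d^{-j}dx$. By \eqref{2-3} and H\"older's inequality, $Q_j\le CmL^{-j}$ for $0\le j\le N$. Since $d(y)\le d(x)+|x-y|$, we have
\[
\big(h(x)-h(y)\big)_+\le h(x)\min\Big\{1,\frac{(N+1)|x-y|}{d(x)}\Big\}.
\]
Hence $\mathcal R(\rho)\le C\int\rho h\,(J_1+J_2)\,dx$, where
\[
J_1(x)=\frac1{d(x)}\int_{|x-y|\le d(x)}\frac{\rho(y)\,dy}{|x-y|^{2-2s}},\qquad J_2(x)=\int_{|x-y|>d(x)}\frac{\rho(y)\,dy}{|x-y|^{3-2s}} .
\]
In the first region $d(y)\le2d(x)$, so the mass of $\rho$ there is at most $(2d(x))^{1/\beta}Q_{1/\beta}$. Thus \eqref{2-2} gives $J_1\le CM^{1-\beta}Q_{1/\beta}^\beta\le C/L$. In the second region $d(y)\le2|x-y|$, and so $J_2\le CQ_{3-2s}\le CL^{2s-3}$.
\end{proof}

The next lemma turns a bound on the flux into a bound on the front.

\begin{lemma}\label{lm2}
Let $V\ge0$, $K,m,M>0$, $a_0\in\R$ and $\nu_n\to0$. Let $0\le\rho_n\in W^{1,\infty}(0,T;L^1(\R^2))$ satisfy
\[
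\|\rho_n(t)\|_1\le m,\qquad\|\rho_n(t)\|_q\le M,\qquad\int_{x\cdot\mathbf e>a_0}\rho_n(0)\,dx\to0 .
\]
Suppose that, for almost every $t$ and all $a$ and $\varepsilon$,
\begin{equation}\label{2-4}
\int\partial_t\rho_n\,H\,dx\le V\int\rho_nh\,dx+K\mathcal R(\rho_n)+\nu_n\int\rho_n|\Delta H|\,dx .
\end{equation}
Then there is a $C$, depending only on $s,q,K,m,M$, such that for every $L>0$
\[
\sup_{0\le t\le T}\int_{x\cdot\mathbf e\ge a(t)}\rho_n(t)\,dx\to0,\qquad\text{where}\quad a(t)=a_0+L+\big(V+C(L^{-1}+L^{2s-3})\big)t .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the factor in front of $\int\rho h\,dx$ in Lemma \ref{lm1}, and take $a(t)=a_0+L+(V+2K\Lambda)t$. Fix $\varepsilon>0$, use the weights with $a=a(t)$, and put $Y_n(t)=\int\rho_nH\,dx$.

Since $H$ is bounded, \eqref{2-3} gives $Y_n(0)<mL^{-N}$ for large $n$. For large $n$ we also have $(N+1)\nu_n/\varepsilon\le K\Lambda$. As long as $Y_n\le mL^{-N}$, Lemma \ref{lm1} and \eqref{2-4} yield
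\[
Y_n'\le\Big(V+K\Lambda+\frac{(N+1)\nu_n}{\varepsilon}-a'\Big)\int\rho_nh\,dx\le0 .
\]
By continuity, $Y_n(t)\le Y_n(0)<mL^{-N}$ on $[0,T]$. The second bound in \eqref{2-3} now gives
\[
\limsup_{n\to\infty}\ \sup_{0\le t\le T}\int_{x\cdot\mathbf e\ge a(t)}\rho_n(t)\,dx\le C\varepsilon^NmL^{-N}.
\]
The function $a(t)$ does not depend on $\varepsilon$, so we may let $\varepsilon\to0$.
\end{proof}

\section{Finite speed of propagation}

In this section we verify \eqref{2-4} for solutions of arbitrary sign. The constant \eqref{1-5} comes from the following inequality.

\begin{lemma}\label{lm3}
Let $s=1/2$, $\delta\ge0$ and $|\mathbf e|=1$. Let $\lambda,\mu>0$ satisfy $e^{-\lambda}+e^{-\mu}=1$. If $f,g\in L^1(\R^2)$ are nonnegative and $f+g\le1$, then
\begin{equation}\label{3-1}
\Big|\int f\,\mathbf e\cdot\mathbf u_\delta[g]\,dx\Big|\le\frac1\pi\int(\lambda f+\mu g)\,dx .
\end{equation}
\end{lemma}

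\begin{proof}
\emph{Step 1. One dimension.} We first prove \eqref{3-1} on $\R$, with the Hilbert transform $\mathcal Hg$ in place of $\mathbf e\cdot\mathbf u_\delta[g]$. We may assume that $g\not\equiv0$. In the strip $0<\operatorname{Im}w<1$, define
\[
U(w)=\int_\lambda^\infty\Big(1-\frac1\pi\arg\big(e^{\pi w}-e^\tau\big)\Big)d\tau .
\]
The integrand is the harmonic measure of the half-line $(\tau/\pi,\infty)$ in the lower edge of the strip. Hence $U$ is the Poisson integral of the data $(\pi\operatorname{Re}w-\lambda)_+$ on the lower edge and $0$ on the upper edge. The harmonic polynomial $(1-\operatorname{Im}w)(\pi\operatorname{Re}w-\lambda)$ is the Poisson integral of smaller data. Therefore
\begin{equation}\label{3-2}
U(w)\ge(1-\operatorname{Im}w)(\pi\operatorname{Re}w-\lambda)_+ .
\end{equation}
Near $w=0$ the integrand equals $-\pi^{-1}\operatorname{Im}\log(1-e^{\pi w-\tau})$. This gives
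\begin{equation}\label{3-3}
U(w)=\operatorname{Im}w\int_\lambda^\infty\frac{d\tau}{e^\tau-1}+O(|w|^2)=\mu\operatorname{Im}w+O(|w|^2).
\end{equation}

The function $F(z)=\pi^{-1}\int g(y)(y-z)^{-1}dy$ maps the upper half-plane into the strip. Its boundary values are $-\mathcal Hg+ig$, and $yF(iy)\to i\pi^{-1}\int g$ as $y\to\infty$. So $U\circ F$ is a positive harmonic function, and $\pi y\,U(F(iy))\to\mu\int g$ by \eqref{3-3}. By the Herglotz representation, $U\circ F$ is the Poisson integral of a measure of total mass $\mu\int g$. Its integral over each horizontal line therefore equals $\mu\int g$. Fatou's lemma and \eqref{3-2} give
\[
\int(1-g)(-\pi\mathcal Hg-\lambda)_+\,dx\le\mu\int g\,dx .
\]
Since $0\le f\le1-g$, we obtain $-\pi\int f\mathcal Hg\le\int(\lambda f+\mu g)$. The reflection $x\mapsto-x$ gives the bound with the opposite sign.

\emph{Step 2. The plane.} The symbol of $\mathbf e\cdot\mathbf u_0$ is $i\,\mathbf e'\cdot\xi/|\xi|$ for some unit vector $\mathbf e'$, and
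\[
\frac{\mathbf e'\cdot\xi}{|\xi|}=\frac14\int_{\mathbb S^1}(\mathbf e'\cdot\sigma)\operatorname{sgn}(\sigma\cdot\xi)\,d\sigma,\qquad\frac14\int_{\mathbb S^1}|\mathbf e'\cdot\sigma|\,d\sigma=1 .
\]
Thus $\mathbf e\cdot\mathbf u_0$ is an average of directional Hilbert transforms against a signed measure of total variation one. Applying Step 1 on each line proves \eqref{3-1} for $\delta=0$.

For $\delta>0$ we have $\mathbf u_\delta[g]=\mathbf u_0[P_\delta g]$, where $P_\delta=e^{-\delta\sqrt{-\Delta}}$ is the Poisson semigroup. We apply the case $\delta=0$ to $P_{\delta/2}f$ and $P_{\delta/2}g$. These functions satisfy the same hypotheses and have the same integrals as $f$ and $g$.
\end{proof}

We next localize the flux without changing its constant.

\begin{lemma}\label{lm4}
Let $\Phi$ be convex and Lipschitz, with $\Phi(0)=0$ and $|\tau|\le K_0\Phi(\tau)$ for all $\tau\in\R$. Let $\theta_n$ be as in Definition \ref{def1}, and put $\rho_n=\Phi(\theta_n)$. Suppose that, at all times and for every open strip $S$,
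\begin{equation}\label{3-4}
\int_S\rho_n\,\mathbf e\cdot\mathbf u_{\delta_n}[\theta_n1_S]\,dx\le V\int_S\rho_n\,dx .
\end{equation}
Then \eqref{2-4} holds with $K=CK_0$.
\end{lemma}

\begin{proof}
We drop the index $n$. Since $\Phi$ is convex, $\partial_t\rho+\mathbf u_\delta[\theta]\cdot\nabla\rho\le\nu\Delta\rho$ in the sense of distributions. Hence
\[
\int\partial_t\rho\,H\,dx\le\int\rho h\,\mathbf e\cdot\mathbf u_\delta[\theta]\,dx+\nu\int\rho|\Delta H|\,dx .
\]
Write $h=\int_0^\infty1_{S_\tau}d\tau$, where $S_\tau=\{h>\tau\}$ is an open strip or is empty. For each $\tau$, split $\theta$ into its parts inside and outside $S_\tau$. By \eqref{3-4} and \eqref{2-1},
\[
\int_{S_\tau}\rho\,\mathbf e\cdot\mathbf u_\delta[\theta]\,dx\le V\int_{S_\tau}\rho\,dx+CK_0\int_{S_\tau}\int_{\R^2\setminus S_\tau}\frac{\rho(x)\rho(y)}{|x-y|^{3-2s}}\,dydx .
\]
The set of $\tau$ for which $x\in S_\tau$ and $y\notin S_\tau$ has length $(h(x)-h(y))_+$. Integration in $\tau$ gives \eqref{2-4}.
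\end{proof}

\begin{proof}[Proof of Theorem \ref{Sl}]
The maximum principle gives $-M_-\le\theta_n\le M_+$, and we also have $\|\theta_n(t)\|_1\le\|\theta_0\|_1$. Choose
\[
\lambda=\log\frac{M_++M_-}{M_-},\qquad\mu=\log\frac{M_++M_-}{M_+},\qquad\Phi(\tau)=\lambda\frac{\tau_+}{M_+}+\mu\frac{\tau_-}{M_-} .
\]
Then $e^{-\lambda}+e^{-\mu}=1$. Given a strip $S$, let $f=(\theta_n)_+1_S/M_+$ and $g=(\theta_n)_-1_S/M_-$, so that $f+g\le1$. The operator $\mathbf e\cdot\mathbf u_{\delta_n}$ is skew-adjoint. By Lemma \ref{lm3},
\[
\int(\lambda f+\mu g)\,\mathbf e\cdot\mathbf u_{\delta_n}[M_+f-M_-g]\,dx=-(\lambda M_-+\mu M_+)\int f\,\mathbf e\cdot\mathbf u_{\delta_n}[g]\,dx\le V\int(\lambda f+\mu g)\,dx,
\]
where $V=(\lambda M_-+\mu M_+)/\pi=c(M_+,M_-)$. This is \eqref{3-4}.

We may therefore apply Lemma \ref{lm2} with $q=\infty$ and $a_0=\max\{x\cdot\mathbf e\mid x\in\supp\theta_0\}$. Given $t>0$, take $L=t^{1/3}+t^{1/2}$. Then $t(L^{-1}+L^{-2})\le L$, and we obtain
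\begin{equation}\label{3-5}
\int_{x\cdot\mathbf e\ge a_0+R(t)}|\theta_n(t)|\,dx\to0 .
\end{equation}
So $\theta(t)$ vanishes in this half-plane. Since $\mathbf e$ is arbitrary, \eqref{1-6} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cr}]
Take $\Phi(\tau)=|\tau|$, and define $r$ by $2/r=1+1/p_*$. Since $0<3-2s<2$, the Hardy--Littlewood--Sobolev inequality and interpolation give
\[
\iint_{S\times S}\frac{\rho_n(x)\rho_n(y)}{|x-y|^{3-2s}}\,dxdy\le C\|\rho_n1_S\|_r^2\le C\|\theta_0\|_{p_*}\int_S\rho_n\,dx .
\]
By \eqref{2-1}, this implies \eqref{3-4} with $V=C_s\|\theta_0\|_{p_*}$. We conclude as before, with $q=p_*>1/s$ and the bound $L^{2s-3}\le L^{-1}+L^{-2}$.
\end{proof}

\section{Optimality of the speed}

From now on, all functions $\theta$ are odd in $x_2$ and nonnegative in $\Pi$. This class is preserved by \eqref{1-3}, by uniqueness and the maximum principle. We denote the energy and the impulse by
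\[
E_\delta(\theta)=\frac12\int\theta\,G_{s,\delta}*\theta\,dx,\qquad E=E_0,\qquad I(\theta)=\int x_2\theta\,dx .
\]
In this section $s=1/2$. We compare $E(\theta)=\frac12\int|\hat\theta|^2|\xi|^{-1}d\xi$ with the larger quantity
\[
\widetilde E(\theta)=\frac12\int|\hat\theta|^2|\xi_2|^{-1}d\xi .
\]

\begin{lemma}\label{lm5}
If $\theta$ has compact support and $|\theta|\le1$, then $\widetilde E(\theta)\le c_*I(\theta)$. Moreover, for each $\eta>0$ there is a smooth such $\theta$ with $\|\theta\|_\infty=1$ and $E(\theta)\ge(c_*-\eta)I(\theta)$.
\end{lemma}

\begin{proof}
On functions of mean zero on the line, the multiplier $|\xi_2|^{-1}$ has the kernel $-\pi^{-1}\log|\cdot|$. Since $\theta$ is odd in $x_2$,
\[
\widetilde E(\theta)=\frac2\pi\int_\Pi\theta(x)\int_0^{x_2}\log\frac{x_2+\tau}{x_2-\tau}\,\theta(x_1,\tau)\,d\tau\,dx\le\frac{4\log2}{\pi}\int_\Pi x_2\theta\,dx=c_*I(\theta).
\]
Equality holds when $\theta=1_{(0,1)^2}$ in $\Pi$. Hence $\widetilde E/I$ is close to $c_*$ for a smooth approximation $\vartheta$ of this function with $\|\vartheta\|_\infty=1$. For $\vartheta_\ell(x)=\vartheta(x_1/\ell,x_2)$, monotone convergence gives
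\[
\frac{E(\vartheta_\ell)}{I(\vartheta_\ell)}=\frac1{2I(\vartheta)}\int\frac{|\hat\vartheta|^2\,d\xi}{(\ell^{-2}\xi_1^2+\xi_2^2)^{1/2}}\to\frac{\widetilde E(\vartheta)}{I(\vartheta)}\qquad\text{as }\ell\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Op}]
By Lemma \ref{lm5}, we can choose a smooth $\theta_0$ with $\|\theta_0\|_\infty=1$ and $E(\theta_0)\ge(c_*-\eta/5)I(\theta_0)$. We translate it so that $\int x_1x_2\theta_0\,dx=0$. By Theorem \ref{Sl}, the support of $\theta$ is bounded on bounded time intervals, so \eqref{1-4} holds for polynomials $\varphi$. The choice $\varphi=x_2$ shows that $I$ is conserved.

The energy is conserved as well. Indeed, $2\nu_n\int_0^t\|\nabla\theta_n\|_2^2\le\|\theta_0\|_2^2$, and so
\[
0\le E_{\delta_n}(\theta_0)-E_{\delta_n}(\theta_n(t))\le\nu_n\int_0^t\|\theta_n\|_2\|\nabla\theta_n\|_2\,d\tau\le\sqrt{\nu_nt}\,\|\theta_0\|_2^2\to0 .
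\]
By \eqref{3-5} and \eqref{2-2}, the part of $\theta_n(t)$ outside a fixed large disk contributes $o(1)$ to the energy. On that disk, convolution with $G_{s,\delta_n}$ converges in the operator norm of $L^2$ to a compact operator. Hence $E_{\delta_n}(\theta_n(t))\to E(\theta(t))$, and $E(\theta(t))=E(\theta_0)$.

Now take $\varphi=x_1x_2$ in \eqref{1-4}. The resulting kernel $(z_2\partial_2-z_1\partial_1)G_s$ has the multiplier $(\xi_2^2-\xi_1^2)|\xi|^{-3}$. Therefore
\[
\frac d{dt}\int x_1x_2\theta\,dx=E(\theta)-\int\frac{\xi_1^2}{|\xi|^3}|\hat\theta|^2d\xi .
\]
We have $\xi_1^2|\xi|^{-3}\le2(|\xi_2|^{-1}-|\xi|^{-1})$. By Lemma \ref{lm5}, the last integral is at most $4(\widetilde E-E)\le4(c_*I-E)$. It follows that
\[
\frac d{dt}\int x_1x_2\theta\,dx\ge5E(\theta_0)-4c_*I(\theta_0)\ge(c_*-\eta)I(\theta_0).
\]
The measure $x_2\theta(t)\,dx$ is nonnegative and has total mass $I(\theta_0)$. Its mean abscissa is thus at least $(c_*-\eta)t$, which proves the theorem.
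\end{proof}

\section{Infinite speed of propagation}

In this section $0<s<1$, $q>1/s$, $\nu=0$ and $\delta>0$. We study smooth, compactly supported solutions of
\begin{equation}\label{5-1}
\partial_t\rho+(\mathbf u_\delta[\rho]+\mathbf b)\cdot\nabla\rho=0
\end{equation}
that are odd in $x_2$ and nonnegative in $\Pi$. The field $\mathbf b$ is smooth and divergence free, with $b_1$ even and $b_2$ odd in $x_2$. The flow preserves $\Pi$ and all $L^p$ norms. For $x\in\Pi$, the horizontal velocity is
\begin{equation}\label{5-2}
\mathbf e_1\cdot\mathbf u_\delta[\rho](x)=\int_\Pi\partial_2G_{s,\delta}(x-y)\rho(y)\,dy+2(1-s)c_s\int_\Pi\frac{(x_2+y_2)\rho(y)\,dy}{(|x-\bar y|^2+\delta^2)^{2-s}} .
\end{equation}
The first kernel is antisymmetric and the second is positive. This leads to a one-sided version of finite propagation, valid for every $s$.

\begin{lemma}\label{lm6}
The function $\rho1_\Pi$ satisfies \eqref{2-4} with $\mathbf e=-\mathbf e_1$, $V=\|\mathbf b\|_\infty$, $\nu_n=0$ and $K=K(s)$. The time-reversed function satisfies the same inequality with $\mathbf e=\mathbf e_1$.
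\end{lemma}

\begin{proof}
In both cases the left side of \eqref{2-4} equals $-\int_\Pi\rho h\,\mathbf e_1\cdot(\mathbf u_\delta[\rho]+\mathbf b)\,dx$. The second term in \eqref{5-2} makes a nonpositive contribution. By antisymmetry and \eqref{2-1}, the first term contributes
\[
-\frac12\int_\Pi\int_\Pi\big(h(x)-h(y)\big)\partial_2G_{s,\delta}(x-y)\rho(x)\rho(y)\,dxdy\le C\mathcal R(\rho1_\Pi).\qedhere
\]
\end{proof}

The next lemma says that a dipole of unit size carries a fixed amount of mass over any distance $X$ in a time of order $X$.

\begin{lemma}\label{lm7}
For each $C_0>0$ there are constants $c_1,C_1,C_2>0$ with the following property. Let $X\ge C_1$ and $\delta\le1$, and let $\rho$ solve \eqref{5-1} on $[0,C_1X]$. Suppose that
\begin{gather*}
\|\rho(0)\|_1+\|\rho(0)\|_q\le C_0,\qquad E_\delta(\rho(0))\ge1/C_0,\qquad\supp\rho(0)\subset[0,X]\times[-1,1],\\
\supp\rho(t)\subset\{x_1\ge-X\}\ \text{ for all }t,\qquad\|\mathbf b\|_\infty+X\|\nabla\mathbf b\|_\infty\le c_1 .
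\end{gather*}
Then, at some time $t\le C_1X$, the mass of $\rho(t)$ in $[X,C_2X]\times[0,C_2]$ is at least $c_1$.
\end{lemma}

\begin{proof}
We will choose $C_1$ first, then $C_2$, and finally $c_1$. The other constants depend only on $s$, $q$ and $C_0$.

\emph{Step 1. Energy and impulse.} By symmetrization, \eqref{2-1} and \eqref{2-2},
\[
\Big|\frac d{dt}E_\delta(\rho)\Big|=\frac12\Big|\iint\nabla G_{s,\delta}(x-y)\cdot\big(\mathbf b(x)-\mathbf b(y)\big)\rho(x)\rho(y)\,dxdy\Big|\le C\|\nabla\mathbf b\|_\infty .
\]
Since $b_2$ vanishes on the axis, we also have $|\frac d{dt}I(\rho)|=|\int\rho b_2\,dx|\le\|\nabla\mathbf b\|_\infty I(\rho)$. If $c_1C_1$ is small, it follows that $E_\delta(\rho)\ge1/(2C_0)$ and $I(\rho)\le2C_0$ on $[0,C_1X]$.

\emph{Step 2. Concentration.} We have $E_\delta(\rho)=\int_\Pi\int_\Pi G_\Pi(x,y)\rho(x)\rho(y)\,dxdy$, where
\[
0\le G_\Pi(x,y)=G_{s,\delta}(x-y)-G_{s,\delta}(x-\bar y)\le C\min\big\{|x-y|^{2s-2},\ x_2y_2|x-y|^{2s-4}\big\}.
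\]
Let $0<\eta<1<R$. The regions $|x-y|<\eta$ and $|x-y|>R$ contribute at most $C\eta^{2s-2/q}$ and $CR^{2s-2}$. By the bound on the impulse and \eqref{2-2}, the region $\max\{x_2,y_2\}>R$ contributes at most $C/R$. The region where $\min\{x_2,y_2\}<1/R$ and $|x-y|\ge\eta$ contributes at most $C\eta^{2s-4}/R$.

We fix $\eta$ small and then $R$ large, so that these four terms add up to less than $1/(4C_0)$. The remaining region contributes at most $C\eta^{2s-2}\sup_a\int_{\mathcal Q_a}\rho\,dx$, where $\mathcal Q_a=[a-R,a+R]\times[1/R,R]$. Hence there is a $c_2>0$ such that, at each time $t$, some $a(t)\in\R$ satisfies
\begin{equation}\label{5-3}
\int_{\mathcal Q_{a(t)}}\rho(t)\,dx\ge c_2 .
\end{equation}

\emph{Step 3. The box advances.} Take $C_1\ge R$, and suppose that $a(t)\le X+R$ for all $t\le C_1X$. By the hypothesis on the support, $\mathcal Q_{a(t)}\subset\{|x_1|\le3X\}$. Let $\chi(\tau)=\arctan\tau$, and differentiate $\int_\Pi\rho\,\chi(x_1/X)\,dx$ in time.

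By \eqref{5-3}, the positive term in \eqref{5-2} contributes at least $c_3/X$ for some $c_3>0$. After symmetrization, \eqref{2-2} shows that the antisymmetric term contributes $O(X^{-2})$. The field $\mathbf b$ contributes $O(c_1/X)$. So, for $C_1$ large and $c_1$ small,
\[
\frac d{dt}\int_\Pi\rho\,\chi(x_1/X)\,dx\ge\frac{c_3}{2X} .
\]
The integral varies by at most $\pi C_0$, so this is impossible if $C_1>2\pi C_0/c_3$. Thus $a(t_0)>X+R$ for some $t_0\le C_1X$.

\emph{Step 4. The box does not go too far.} Let $k\in C_c^\infty(\R)$ be odd and nonnegative on $(0,\infty)$, with $k(\tau)=\tau$ for $|\tau|\le1$. Let $\zeta\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $D\ge X$, put $\varphi(x)=Dk(x_2/D)\zeta(x_1/D)$. Then $\varphi\rho\ge0$, $\varphi\rho(0)=0$, and
\[
|\nabla^2\varphi|\le C/D,\qquad|\partial_1\varphi|\le C|x_2|/D,\qquad|\partial_2\varphi|\le C .
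\]
Symmetrizing as in \eqref{1-4}, we get
\[
\frac d{dt}\int\varphi\rho\,dx\le\frac CD+C\Big(\frac{\|\mathbf b\|_\infty}{D}+\|\nabla\mathbf b\|_\infty\Big)I(\rho),\qquad\text{so}\qquad\int\varphi\rho(t_0)\,dx\le CC_1\Big(\frac XD+c_1\Big).
\]
Choose $D=C_2X/4$ with $C_2\ge4R$ large, and then choose $c_1\le c_2$ small, so that the last bound is less than $c_2/R$. If $a(t_0)\ge2D+R$, then $\varphi=x_2\ge1/R$ on $\mathcal Q_{a(t_0)}$, which contradicts \eqref{5-3}. Hence $\mathcal Q_{a(t_0)}\subset[X,C_2X]\times[0,C_2]$.
\end{proof}

We can now build the datum of Theorem \ref{In}.

\begin{proof}[Proof of Theorem \ref{In}]
\emph{Step 1. The datum.} If $s<1/2$, take $q=\infty$ and $0<\alpha<1-2s$. If $s\ge1/2$, take a finite $q>2$ with $q\ge p$ and $2/q>2s-1$, and put $\alpha=-2/q$. In both cases
\[
q>1/s,\qquad\alpha+2/q\ge0,\qquad\gamma:=1-2s-\alpha>0 .
\]
After a translation we may assume that $\supp\theta_*\subset\{x_1<-1\}$. Fix a nonzero $\vartheta\in C_c^\infty((0,1)\times(-1,1))$ which is odd in $x_2$ and nonnegative in $\Pi$. For $0<\kappa\le1$, set
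\[
\theta_0=\theta_*+\sum_{j\ge1}\vartheta_j,\qquad\vartheta_j(x)=A_j\vartheta\Big(\frac{x-z_j}{r_j}\Big),\qquad A_j=\kappa2^{-j}r_j^\alpha,\qquad z_j=(-4^{-j},0).
\]
The radii $r_j\le4^{-j-1}$ form a decreasing sequence, which will be chosen inductively.

The function $\theta_0$ is smooth away from the origin. The sum is $O(\kappa)$ in $L^q$, and hence in $L^p$. If $s<1/2$, it is also $O(\kappa)$ in $C^\alpha$. The natural speed of the $j$th dipole is
\[
v_j=A_jr_j^{2s-1}=\kappa2^{-j}r_j^{-\gamma},
\]
and it becomes as large as we wish when $r_j$ is small.

Let $\theta_n$ solve \eqref{1-3} with $\nu_n=0$, $0<\delta_n\le r_n$ and the datum $\theta_*+\sum_{j\le n}\vartheta_j$. Let $\theta$ be the limit of a subsequence.

\emph{Step 2. Decoupling.} Fix $j\le n$ and put $g=4^{-j}$. Write $\theta_n=\theta^L+\theta^R$, where both parts are transported by the flow of $\theta_n$ and $\theta^R(0)=\sum_{j\le i\le n}\vartheta_i$. Put $\mathbf u^L=\mathbf u_{\delta_n}[\theta^L]$ and $\mathbf u^R=\mathbf u_{\delta_n}[\theta^R]$. Initially $\theta^L$ is supported in $\{x_1\le-3g\}$ and $\theta^R$ in $\{x_1\ge-g\}$.

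We claim that there are $\tau_j\in(0,1/j]$ and $K_j>0$, independent of $n$ and of $r_j,r_{j+1},\dots$, such that
\begin{equation}\label{5-4}
\|\mathbf u^L(t)\|_{W^{1,\infty}}\le K_j,\qquad\supp\theta^R(t)\subset\{x_1\ge-3g/2\}\qquad\text{for }t\le\tau_j .
\end{equation}
To prove this, consider the longest time interval on which the second property holds and $\supp\theta^L$ stays within distance $g/2$ of its initial position. On this interval the two supports are at distance at least $g$. The norms $\|\theta^R\|_1$ and $\|\theta^R\|_q$ are bounded independently of the radii. Hence $\mathbf u^R$ and its derivatives are bounded on $\supp\theta^L$ by constants depending only on $g$.

Write $\mathbf u^L=G_{s,\delta_n}*\nabla^\perp\theta^L$. The kernel is locally integrable uniformly in $n$, and $\theta^L$ is supported in a fixed disk $B$. Therefore
\[
\|\mathbf u^L\|_{W^{1,\infty}(\R^2)}+\|\nabla^2\mathbf u^L\|_{L^4(B)}+\|\nabla^3\mathbf u^L\|_{L^2(B)}\le C\|\theta^L\|_{H^4}.
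\]
This controls every term in the $H^4$ energy estimate for $\theta^L$, except the one in which four derivatives fall on $\mathbf u^L$. For that term we use the cancellation of \cite{CCCGW}. If $f$ is a fourth derivative of $\theta^L$, then
\[
\int f\,\mathbf u_{\delta_n}[f]\cdot\nabla\theta^L\,dx=\frac12\iint\nabla^\perp G_{s,\delta_n}(x-y)\cdot\big(\nabla\theta^L(x)-\nabla\theta^L(y)\big)f(x)f(y)\,dxdy,
\]
which is at most $C\|\nabla^2\theta^L\|_\infty\|f\|_2^2$ in absolute value. We arrive at
\[
\frac d{dt}\|\theta^L\|_{H^4}\le C(g)\big(1+\|\theta^L\|_{H^4}\big)\|\theta^L\|_{H^4}.
\]
So, for a time depending only on $g$ and $\theta^L(0)$, the bound on $\mathbf u^L$ in \eqref{5-4} holds and $\supp\theta^L$ moves by less than $g/4$.

The function $\theta^R$ solves \eqref{5-1} with $\mathbf b=\mathbf u^L$. By Lemma \ref{lm6}, we may apply Lemma \ref{lm2} to the constant sequence $\theta^R1_\Pi$, with $L=g/8$. This gives $\supp\theta^R(t)\subset\{x_1\ge-5g/4\}$ for a time depending only on $g$ and $K_j$. Both defining conditions of the interval have been strictly improved. For fixed $n$ the supports move continuously, so \eqref{5-4} follows.

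\emph{Step 3. Proof of (i).} Define
\[
\rho(x,t)=A_j^{-1}\theta^R\big(z_j+r_jx,\ r_jt/v_j\big),\qquad X=(j+1)/r_j .
\]
Then $\rho$ solves \eqref{5-1} with $\delta=\delta_n/r_j\le1$. By \eqref{5-4}, the field $\mathbf b$ satisfies
\[
\|\mathbf b\|_\infty+X\|\nabla\mathbf b\|_\infty\le(j+2)K_j/v_j
\]
on the rescaled interval $[0,\tau_jv_j/r_j]$.

Since the radii decrease and $\alpha+2/q\ge0$, the $L^1$ and $L^q$ norms of $\rho(0)$ are at most twice those of $\vartheta$. Since $G_\Pi\ge0$, we have $E_\delta(\rho(0))\ge\min_{0\le\delta'\le1}E_{\delta'}(\vartheta)>0$. The two conditions on the support in Lemma \ref{lm7} follow from the construction and from \eqref{5-4}. Hence the constant $C_0$ can be chosen independently of $j$ and $n$.

We now fix $r_j$ so small that
\[
X\ge C_1,\qquad(j+2)K_j\le c_1v_j,\qquad C_1(j+1)\le\tau_jv_j .
\]
This is possible because $K_j$ and $\tau_j$ depend only on the earlier radii. Lemma \ref{lm7} provides a time $t_{j,n}\le\tau_j$ with
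\[
\int_{\Omega_j}\theta_n(t_{j,n})\,dx\ge c_1A_jr_j^2,\qquad\Omega_j=[\,j,\,C_2(j+1)\,]\times[0,C_2].
\]
The right side and the set $\Omega_j$ do not depend on $n$. Passing to a subsequence along which $t_{j,n}\to t_j$, we obtain
\begin{equation}\label{5-5}
\int_{\Omega_j}\theta(t_j)\,dx\ge c_1A_jr_j^2>0,\qquad t_j\le1/j .
\end{equation}
This proves (i).

\emph{Step 4. Proof of (ii).} Suppose that, for some $\tau>0$, we have $\supp\theta(\tau)\subset B_{a_0}$ and $\|\theta(\tau)\|_1=\|\theta_0\|_1$. The norms $\|\theta_n(\tau)\|_1$ converge to $\|\theta_0\|_1$, and $\theta_n(\tau)$ has a fixed sign in each half-plane. Hence the mass of $\theta_n(\tau)$ outside $B_{a_0}$ tends to zero.

By Lemma \ref{lm6}, we can apply Lemma \ref{lm2} to $\rho_n(t)=\theta_n(\tau-t)1_\Pi$ with $\mathbf e=\mathbf e_1$, $V=0$ and $L=1$. It follows that $\theta(t)$ vanishes in a fixed half-plane $\{x_1>a_1\}$ for all $t\le\tau$. This contradicts \eqref{5-5} for large $j$, and Theorem \ref{In} is proved.
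\end{proof}

\end{document}
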